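\documentclass{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Div}{div}

\title{On Separation of Variables for Asymptotically Flat Vacuum Spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that separation of variables characterizes the Myers--Perry black holes in every dimension $n+1\ge5$. Suppose that the geodesic Hamilton--Jacobi equation of a stationary, asymptotically flat vacuum spacetime of nonzero mass separates on some open set, with ignorable time. Then near infinity the metric is a Myers--Perry metric, unless $n$ is even and the metric is $\mathrm U(n/2)$-invariant. In the latter case it is again a Myers--Perry metric if it has a regular horizon. No rotational symmetry, Killing--Yano tensor or special form of the St\"ackel matrix is assumed.
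\end{abstract}

\section{Introduction}

The rotating black holes of Myers and Perry \cite{MP} are Ricci-flat Lorentzian metrics of dimension $n+1$. They depend on a mass parameter $\mu$ and a rotation parameter $a\in\so(n)$. With $\omega\in S^{n-1}\subset\R^n$, and with $\lambda$ the square of the Boyer--Lindquist radius, they are
\begin{equation}\label{eq:MP}
\begin{gathered}
g=-dt^2+\la(\lambda-a^2)\,d\omega,d\omega\ra+\frac{U\,d\lambda^2}{4(1-\mu\lambda/P)}+\frac{\mu}{PU}\big(dt+\la a\omega,d\omega\ra\big)^2,\\
U=\la(\lambda-a^2)^{-1}\omega,\omega\ra,\qquad P=\det(\lambda-a^2)^{1/2}.
\end{gathered}
\end{equation}
For $n=3$ this is the Kerr metric. The geodesic equations of \eqref{eq:MP} can be solved by separation of variables \cite{Carter,FKK,Review}. We prove the converse for all $n\ge4$. The table lists the stationary, asymptotically flat vacuum metrics of nonzero mass which admit a separation of variables with ignorable time; the definitions are in Sections~\ref{sec:sep} and~\ref{sec:coh}.

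\begin{center}
\begin{tabular}{c|c|c}
 & no assumption on the interior & with a regular horizon\\ \hline
$n\ge5$ odd & Myers--Perry (Theorem~\ref{th:main}) & Myers--Perry (Theorem~\ref{th:main})\\
$n\ge4$ even & Myers--Perry or $\mathrm U(n/2)$-invariant (Theorem~\ref{th:main}) & Myers--Perry (Theorems~\ref{th:main}, \ref{th:coh})
\end{tabular}
\end{center}

The question belongs to the program of Eisenhart \cite{Eis}. For a given Einstein metric, one asks for all its separating coordinates. This was answered for spheres and Euclidean spaces by Kalnins and Miller \cite{KM86}. The symmetric spaces of rank~1 are treated by Bolsinov, Dullin, Matveev and Nikolayevsky \cite{BDMN}, whose paper is our starting point. Here the metric is also unknown, and we ask which Einstein metrics admit a separation at all. In dimension four this problem has been studied extensively since Carter \cite{Carter}, who recovered the Kerr metric from a separability ansatz; see also \cite{BKM}.

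In higher dimensions, the closest results known to us are those of Houri, Oota and Yasui \cite{HOY} and of Krtou\v s, Frolov and Kubiz\v n\'ak \cite{KFK}. They show that an Einstein metric with a nondegenerate closed conformal Killing--Yano $2$-form belongs locally to the Kerr--NUT--(A)dS family. These results are local and allow a cosmological constant, but a Killing--Yano form is a much stronger structure than a separation of variables. For example, the metrics of \cite{GK}, which are not exact vacuum solutions, have Killing tensors that do not come from such a form.

The black hole uniqueness theorems do not answer the question either. They cover static black holes \cite{GIS} and five-dimensional ones with two rotational symmetries and a spherical horizon \cite{MI}. In general uniqueness fails: there are black rings \cite{ER} and, according to numerical work \cite{DSW}, further black holes with spherical horizons in dimensions six and seven.

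The proof has three parts. In Section~\ref{sec:inf} we show that the mass forces a separation of the spacetime to induce one on the sphere at infinity. As in \cite{BDMN}, we use that the ignorable coordinates define a locally polar action. The Robertson condition then becomes a factorization of a power of a quadratic form. It follows that the metric differs from the Minkowski metric in ellipsoidal coordinates in only one separated equation. (That separability and flatness at infinity lead to ellipsoidal coordinates was observed for D-brane metrics in \cite{CL}.) In Section~\ref{sec:main} we solve the remaining Einstein equations. In Section~\ref{sec:coh} we settle the $\mathrm U(n/2)$-invariant case by a maximum principle.

\section{Separation of variables}\label{sec:sep}

We identify symmetric contravariant tensors with polynomials in the momenta and put $H=g^{-1}(p,p)$. Coordinates are \emph{separating} if the Hamilton--Jacobi equation for $H$ has a complete solution which is a sum of functions of one coordinate each. Let $g$ be a Lorentzian metric of dimension $n+1$ with a timelike Killing field $\partial_t$. We say that \emph{time is ignorable} if $\partial_t$ belongs to the abelian algebra $\fa$ spanned by the coordinate fields of the ignorable coordinates. The gradients of the other coordinates are then spacelike, so null coordinates do not occur and the classical theory takes the following form.

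\begin{theorem}[\cite{KM81,Ben}; compare {\cite[Theorem~1]{BDMN}}]\label{th:ben}
Separations with ignorable time correspond locally to the following data: an abelian algebra $\fa\ni\partial_t$ spanned by $k+1$ pointwise independent Killing fields, and $m=n-k$ quadratic Killing tensors $I_1=H,I_2,\dots,I_m$, such that
\begin{enumerate}
\item[I.] the $I_j$ Poisson commute with each other and with $\fa$;
\item[II.] the distribution $\fa^\perp$ is integrable and invariant under all $I_j$;
\item[III.] the restrictions of the $I_j$ to $\fa^\perp$ are pointwise linearly independent and have $m$ common eigendirections, which are mutually orthogonal and hypersurface orthogonal.
\end{enumerate}
For such data there are coordinates $(\xi_1,\dots,\xi_m,t_0,\dots,t_k)$ in which $\fa$ is spanned by the $\partial_{t_\alpha}$ and
\begin{equation}\label{eq:st}
g=\sum_i g_{ii}(\xi)\,d\xi_i^2+\sum_{\alpha,\beta}h_{\alpha\beta}(\xi)\,dt_\alpha dt_\beta,\qquad
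p_{\xi_i}^2=\sum_jS_{ij}(\xi_i)I_j+\sum_{\alpha,\beta}\phi_i^{\alpha\beta}(\xi_i)\,p_{t_\alpha}p_{t_\beta}.
\end{equation}
\end{theorem}

Let $S^2\fa$ be the span of the products of two elements of $\fa$, and let $\cS$ be the span of $S^2\fa$ and $I_1,\dots,I_m$. Then $\dim\cS=m+\binom{k+2}2$. We need three more known facts.

First, in the coordinates \eqref{eq:st} one has $\Ric(\partial_{\xi_i},\partial_{\xi_j})=-\frac32\partial_{\xi_i}\partial_{\xi_j}\ln(\sqrt{|g|}/g_{ii})$ for $i\ne j$, see \cite{Eis,BCR}. Hence a vacuum metric satisfies the \emph{Robertson condition}
\begin{equation}\label{eq:rob}
\partial_{\xi_i}\partial_{\xi_j}\ln\big(\sqrt{|g|}/g_{ii}\big)=0,\qquad i\neq j.
\end{equation}

Second, consider any metric $\gamma+\sum h_{\alpha\beta}\,dt_\alpha dt_\beta$ in which $\gamma$ and $h$ are defined on a manifold $\Sigma$. The two blocks of its Ricci tensor are
\begin{equation}\label{eq:ric}
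\Ric|_{T\Sigma}=\Ric^\gamma-\nabla^2\ln\sqrt{|\det h|}-\tfrac14\tr(h^{-1}dh)^2,\qquad
h^{-1}\Ric|_{T\Sigma^\perp}=-\tfrac12\Div(h^{-1}dh),
\end{equation}
where the divergence is that of the total metric, applied to each entry.

Third, put $L_{ij}=x_ip_j-x_jp_i$. Suppose that $n-1$ Poisson commuting quadratic Killing tensors on $S^{n-1}$ are pointwise linearly independent and simultaneously diagonalizable on an open set, and that their span contains the metric. Then they define an orthogonal separation \cite[Theorem~1]{BDMN}, and by \cite{KM86} (see also \cite{SV})
\begin{equation}\label{eq:sphere}
\text{in a suitable orthonormal basis of $\R^n$, all of them are linear combinations of the $L_{ij}^2$.}
\end{equation}

We now specify the spacetimes. From now on $n\ge4$. On $\R\times\{x\in\R^n:|x|>R\}$ we use coordinates $(t,x)$ and momenta $(p_0,p)$, and put $r=|x|$. The notation $F=O(r^s)$ means that $F$ is independent of $t$ and that its $x$-derivatives of each order $j\ge0$ are bounded by multiples of $r^{s-j}$. For tensors this refers to Cartesian components. We call a $t$-independent analytic metric \emph{asymptotically flat of mass $\mu$} if
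\begin{equation}\label{eq:af}
H=H_0-\frac{\mu}{r^{n-2}}\Big(p_0^2+\frac{|p|^2}{n-2}\Big)+O(r^{1-n}),\qquad H_0=-p_0^2+|p|^2,
\end{equation}
where the coefficient of $p_0^2$ in the remainder is $O(r^{1-n-\epsilon})$ for some $\epsilon\in(0,1)$. This is the usual far field of a stationary vacuum metric in harmonic coordinates with origin at the centre of mass; see \cite{MP,BC}. We take $\partial_t$ to be timelike throughout, and we increase $R$ whenever necessary.

\begin{remark}\label{rem:cont}
We assume that a separation exists only on some open set. The metric is analytic and its domain is simply connected, so $\fa$ and $\cS$ extend to the whole domain. Apart from the independence conditions, I--III are analytic identities. (Hypersurface orthogonality is the vanishing of the Haantjes torsion of a generic element of $\cS$ on the leaves of $\fa^\perp$.) Hence Theorem~\ref{th:ben} applies near every point of an open dense set. We call these points regular.
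\end{remark}

\section{Separating coordinates near infinity}\label{sec:inf}

For $B\in\so(n)$ put $L_B=\la Bx,p\ra$. For a symmetric matrix $A$ put
\[
\Lambda_A=\la Ax,x\ra\la Ap,p\ra-\la Ax,p\ra^2 .
\]
We also regard these as Killing tensors on $S^{n-1}$; then $\Lambda_{\mathrm{Id}}$ is the round metric.

Given $k\le n/2$, write $\R^n=E_1\oplus\dots\oplus E_m$, where $m=n-k$, the spaces $E_1,\dots,E_k$ are coordinate planes and the others are coordinate lines. The component of $\omega\in S^{n-1}$ in $E_i$ has polar coordinates $(w_i,\varphi_i)$ for $i\le k$, and a linear coordinate $w_i$ for $i>k$. We put $y_i=w_i^2$, so that $\sum y_i=1$.

\begin{theorem}\label{th:nf}
Let $g$ be an asymptotically flat vacuum metric of nonzero mass which admits a separation with ignorable time. Then near infinity there are coordinates $(t,\omega,\lambda)\in\R\times S^{n-1}\times(\lambda_0,\infty)$, with $\lambda/r^2\to1$, such that $\fa$ is spanned by $\partial_t,\partial_{\varphi_1},\dots,\partial_{\varphi_k}$ and
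\begin{equation}\label{eq:nf}
H=-p_0^2+\frac1U\big(4Y(\lambda)p_\lambda^2+\Lambda_A+\psi(\lambda)\big),\qquad A=(\lambda+Q)^{-1},\quad U=\la A\omega,\omega\ra .
\end{equation}
Here $Q$ is a constant matrix which is scalar on each $E_i$, $Y>0$, and $\psi(\lambda)\in S^2\fa$. Moreover, $\sqrt{|g|}/U$ depends only on $\lambda$, where $\sqrt{|g|}$ is the volume density relative to $dt\,d\lambda\,d\mathrm{vol}_{S^{n-1}}$.
\end{theorem}

For $Y=1$ and $\psi=0$, formula \eqref{eq:nf} is the Minkowski metric in the ellipsoidal coordinates $x=(\lambda+Q)^{1/2}\omega$. The proof uses three lemmas, in which the hypotheses of the theorem are in force.

\begin{lemma}\label{l:kill}
Let $K$ be a $t$-independent Killing tensor of order $d\in\{1,2\}$.
\begin{enumerate}
\item[(a)] $K=K^\infty+O(r^{d+1-n})$, where $K^\infty$ is a Killing tensor of $H_0$. If $K^\infty=0$, then $K=0$.
\item[(b)] If $d=1$, then $K^\infty=L_B+cp_0$. If $d=2$, then
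\begin{equation}\label{eq:Kinf}
K^\infty=K_2+\la K_0p,p\ra+p_0L_B+cp_0^2,
\end{equation}
where $K_2$ is a quadratic form in the $L_{ij}$, and $K_0,B,c$ are constant.
\item[(c)] If $d=2$, $K_2=0$ and $B=0$, then $K$ is a linear combination of $H$ and $p_0^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Killing tensors of $H_0$ of order $d$ are polynomials of degree at most $d$ in the coordinates. Therefore the derivatives $\partial^{d+1}K$ are constant linear combinations of the $d$-th derivatives of $\{H_0,K\}=-\{H-H_0,K\}$. Since $H-H_0=O(r^{-2})$, for large $r$ we can solve for the top derivatives:
\begin{equation}\label{eq:prol}
\partial^{d+1}K=\sum_{j\le d}O(r^{j-d-3})\,\partial^jK.
\end{equation}
Put $q_j=r^{j-d}|\partial^jK|$ and $q=\max_{j\le d}q_j$. Along a ray, $q_j'\le(q_{j+1}-q_j)/r$ for $j<d$, and $q_d'\le Cr^{-3}q$. So $q$ is bounded, and \eqref{eq:prol} gives $K=O(r^d)$ and $\partial^{d+1}K=O(r^{-3})$. Integrating, we get $K=K_d+O(r^{d-1})$, where $K_d$ is a Killing tensor of $H_0$, homogeneous of degree $d$ in $x$.

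Such a tensor is a polynomial in the $L_{ij}$, so it commutes with the mass term in \eqref{eq:af}. Hence $\{H_0,K\}=O(r^{d-n})$ and $\partial^{d+1}K=O(r^{-n})$. As $n>d+1$, integration gives $K=K^\infty+O(r^{d+1-n})$ with $K^\infty$ polynomial. The polynomial $\{H_0,K^\infty\}$ tends to zero at infinity, so it vanishes.

If $K=O(r^{-s})$ with $s>0$, then \eqref{eq:prol} gives $K=O(r^{-s-2})$. So if $K^\infty=0$, then $q$ decays faster than any power of $r$. Since $|q'|\le Cq/r$, this forces $K=0$.

(b) It suffices to treat $d=2$, because a Killing vector can be multiplied by $p_0$. Write $K=K^{(2)}+p_0K^{(1)}+p_0^2K^{(0)}$, and similarly for $H$. Besides the terms in \eqref{eq:Kinf}, the tensor $K^\infty$ could contain $p_0\la b,p\ra$ and a Euclidean Killing tensor $\la K_1(x)p,p\ra$ linear in $x$. The coefficients of $p_0^3$ and $p_0^2$ in $\{H,K\}=0$ are
\[
\{H^{(1)},K^{(0)}\}+\{H^{(0)},K^{(1)}\}=0,\qquad
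\{H^{(2)},K^{(0)}\}+\{H^{(1)},K^{(1)}\}+\{H^{(0)},K^{(2)}\}=0 .
\]
As $L_B$ and $K_2$ commute with $r$, they give
\[
\mu r^{-n}\la b,x\ra=O(r^{1-n-\epsilon}),\qquad
dK^{(0)}=(n-2)\mu\, r^{-n}\la K_1(x)x,dx\ra+O(r^{2-n-\epsilon}).
\]
Thus $b=0$, and the form $r^{-n}\la K_1(x)x,dx\ra$ is closed. The Killing equation for $K_1$ reads $\la K_1(p)x,x\ra+2\la K_1(x)x,p\ra=0$. In particular, our form annihilates the Euler field. It is homogeneous of degree $3-n\ne0$, so it vanishes by Cartan's formula. The Killing equation now gives $K_1=0$.

(c) In this case the same computation gives $dK^{(0)}=(n-2)\mu\,r^{-n}\la K_0x,dx\ra+O(r^{1-n-\epsilon})$. The leading term is closed only if $K_0$ is scalar. Subtract multiples of $H$ and $p_0^2$, and apply (a).
\end{proof}

Thus $\fa$ is spanned by $\partial_t$ and by fields $V_B=L_B+O(r^{2-n})$, where $B$ runs over a $k$-dimensional abelian subalgebra $\ft\subset\so(n)$. Put $\cS_2=\{K_2:K\in\cS\}$. For $i\neq j$, let $C_{ij}$ be the sum of the $L_{\alpha\beta}^2$ over the coordinates $x_\alpha$ of $E_i$ and $x_\beta$ of $E_j$.

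\begin{lemma}\label{l:sphere}
After an orthogonal change of $x$, the algebra $\ft$ is spanned by the rotations of $E_1,\dots,E_k$, and
\[
\Lambda_{\mathrm{Id}}\in\cS_2\subset S^2\ft+\operatorname{Span}(C_{ij}).
\]
For every $K\in\cS$, the matrix $B$ in \eqref{eq:Kinf} belongs to $\ft$.
\end{lemma}

\begin{proof}
Along the ray through a generic $x$, the distribution $\fa^\perp$ converges to $(\ft x)^\perp\subset\R^n$. By II, the differential of $g(V_B,\cdot)$ vanishes on $\fa^\perp$. Hence $\la B\,\cdot,\cdot\ra$ vanishes on $(\ft x)^\perp$ for all $B\in\ft$.

Decompose $\R^n$ into the subspace annihilated by $\ft$ and $k'\ge k$ invariant planes. If $k'>k$, some combination $B'$ of the rotations of these planes satisfies $0\ne B'x\perp\ft x$. Let $z$ be the component of $x$ in a plane on which $B'\neq0$. Then $z\perp\ft x$, but $\la Bz,B'x\ra\ne0$ for some $B\in\ft$, a contradiction. So $k'=k$, and $\ft$ has the stated form.

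Let $K\in\cS$. By II, $K(\theta,g(\partial_t,\cdot))=0$ for every covector $\theta$ annihilating $\fa$. Dividing by $r$ and passing to the limit, we get $Bx\in\ft x$ for generic $x$. Thus $L_B$ preserves all $\ft$-invariant functions, so $B\in\ft$. By Lemma~\ref{l:kill}(c), the kernel of $\cS\to\cS_2$ is $\R H+p_0\fa$. Therefore
\begin{equation}\label{eq:dim}
\dim\cS_2=m-1+\tbinom{k+1}2 .
\end{equation}

Passing to the limit in I--III, we see that $\cS_2$ consists of $\ft$-invariant, Poisson commuting Killing tensors on $S^{n-1}$. They preserve the orthogonal complement of the orbits and commute on it as operators. So on some open set every element of $\cS_2+\R\Lambda_{\mathrm{Id}}$ has the form $\sum\kappa_ie_i^2+\sum K^{\alpha\beta}p_{\varphi_\alpha}p_{\varphi_\beta}$, for one orthonormal frame $e_1,\dots,e_{m-1}$ on the sphere $\sum w_i^2=1$. The Killing equation contains the equations
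\[
e_j(\kappa_i)=2(\kappa_j-\kappa_i)\la\nabla_{e_i}e_i,e_j\ra,\qquad e_j(K^{\alpha\beta})=\kappa_j\,e_j(\delta_{\alpha\beta}/y_\alpha).
\]
This is a closed linear system, so the tensor is determined by its value at one point. By \eqref{eq:dim}, it follows that $\Lambda_{\mathrm{Id}}\in\cS_2$ and that all values of $(\kappa_i,K^{\alpha\beta})$ occur.

The $K^{\alpha\beta}$ with $\alpha\ne\beta$ are constant. The elements for which they vanish form a space of dimension $n-1$, to which \eqref{eq:sphere} applies. This space contains the $p_{\varphi_\alpha}^2$. Viewed as algebraic curvature tensors, these are operators of rank one on $\bigwedge^2\R^n$, and they are diagonal in the new basis. So $E_1,\dots,E_k$ are still coordinate planes. Finally, averaging over the torus turns each $L_{\alpha\beta}^2$ into an element of $S^2\ft$ or a multiple of some $C_{ij}$.
\end{proof}

\begin{lemma}\label{l:rad}
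Near infinity there are coordinates $(t,\omega,\sigma)\in\R\times S^{n-1}\times(\sigma_0,\infty)$ in which $V_B=L_B$ for $B\in\ft$ and
\begin{equation}\label{eq:pre}
H=-p_0^2+\frac1U\big(p_\sigma^2+G(\sigma)\big),\qquad U=\la A(\sigma)\omega,\omega\ra,\qquad G(\sigma)\in\cS_2+S^2\fa .
\end{equation}
The matrix $A(\sigma)$ is positive definite and commutes with $\ft$. The new $t$ and $\omega$ differ from the old $t$ and from $x/r$ by $O(r^{-2})$, and $d\sigma-dr\to0$. There is a constant symmetric matrix $Q$ commuting with $\ft$ such that
\begin{equation}\label{eq:bd}
\{G,\la Q\omega,\omega\ra\}+\{\Lambda_{\mathrm{Id}},U\}=0 .
\end{equation}
\end{lemma}

\begin{proof}
Choose $K^*\in\cS$ with $K_2^*=\Lambda_{\mathrm{Id}}$. By Lemma~\ref{l:kill}, on covectors annihilating $\partial_t$ we have
\[
r^{-2}K^*=|p|^2-\la x/r,p\ra^2+O(r^{-2}),\qquad H=|p|^2+O(r^{-2}).
\]
The smallest eigenvalue of this pair of forms is simple, and has an analytic eigencovector $\theta=dr+O(r^{-2})$.

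At a regular point, $d\xi_1,\dots,d\xi_m$ are eigencovectors of the same pair, so each of them is proportional or orthogonal to $\theta$. Far out in a generic direction their span, the annihilator of $\fa$, contains covectors close to $dr$. So one of them is proportional to $\theta$. By analyticity, the following hold for all large $r$: the form $\theta$ annihilates $\fa$, it is an eigencovector of every $K\in\cS$, and $\theta\wedge d\theta=0$. The eigenvalue of $K$ is
\begin{equation}\label{eq:kappa}
\kappa_K=K(\theta,\theta)/H(\theta,\theta)=r^{-2}\la K_0x,x\ra+O(r^{-1}).
\end{equation}

Along a leaf of $\theta$ we have $dr=O(r^{-1})\,d(x/r)$. As $S^{n-1}$ is simply connected, the distant leaves in $\R^n$ are graphs over $S^{n-1}$. Label each by the value $\sigma$ of $r$ on a fixed ray. Then $\sigma$ is analytic and $d\sigma-dr\to0$. Along the curves orthogonal to the hypersurfaces $\sigma=\mathrm{const}$, the $r$-derivatives of $t$ and $x/r$ are $O(r^{-3})$. We take their limits along these curves as the new $t$ and $\omega$. They satisfy the stated estimates, so $(t,\omega,\sigma)$ are coordinates.

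Now $H=p_\sigma^2/U+\widehat H$, where $U=g(\partial_\sigma,\partial_\sigma)>0$ and $\widehat H$ does not contain $p_\sigma$. The fields $V_B$ preserve $\sigma$, and hence commute with $\partial_\sigma$. So they equal their limits $L_B$.

For $K\in\cS$, the tensor $\widehat K=K-\kappa_KH$ does not contain $p_\sigma$. The coefficients of $p_\sigma^3$, $p_\sigma$ and $p_\sigma^2$ in $\{H,K\}=0$ give
\begin{equation}\label{eq:three}
\partial_\sigma\kappa_K=0,\qquad\partial_\sigma\widehat K=0,\qquad U\{\widehat H,\kappa_K\}+\{\widehat K,U\}=0.
\end{equation}
Thus $\kappa_K$ and $\widehat K$ equal their limits as $\sigma\to\infty$. By \eqref{eq:Kinf} and \eqref{eq:kappa},
\begin{equation}\label{eq:lim}
\kappa_K=\la K_0\omega,\omega\ra,\qquad \widehat K=K_2+p_0L_B+(c+\kappa_K)p_0^2 .
\end{equation}

Near a regular point we may take $\xi_1=\sigma$, and then $\partial_{\xi_1}=\partial_\sigma$. By \eqref{eq:st}, for fixed $\sigma$ some $T\in\cS$ equals $p_\sigma^2$ on an open piece of the level hypersurface. By analyticity this holds on the whole hypersurface. It means that $(U,\,p_\sigma^2-UH)=(\kappa_T,\widehat T)$ there. The left-hand side is smooth in $\sigma$ and lies in a fixed finite-dimensional space for a dense set of $\sigma$, hence for all $\sigma$. With \eqref{eq:lim} this proves \eqref{eq:pre}. Equation \eqref{eq:bd} is the last equation of \eqref{eq:three} for $K=K^*$, with $Q=K_0^*$.
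\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:nf}]
By \eqref{eq:rob}, the function $\sqrt{|g|}/U$ in the coordinates of Lemma~\ref{l:rad} is the product of a function of $\sigma$ and a function of $\omega$. It equals $\sigma^{n-1}(1+o(1))$, so the second factor is constant. Thus, for fixed $\sigma$,
\begin{equation}\label{eq:det}
\det(G-Up_0^2)=\mathrm{const}\cdot U^{n-1}\neq0,
\end{equation}
where the determinant is taken relative to the product metric on $\R\times S^{n-1}$.

By Lemma~\ref{l:sphere}, $G=\sum_{i<j}G_{ij}C_{ij}$ modulo $S^2\fa$; put $G_{ji}=G_{ij}$. With $p_{\varphi_i}=0$ for $i>k$, we have
\[
C_{ij}=(w_ip_{w_j}-w_jp_{w_i})^2+\frac{y_j}{y_i}p_{\varphi_i}^2+\frac{y_i}{y_j}p_{\varphi_j}^2 .
\]
So the determinant in \eqref{eq:det} is a product $\Delta_1\Delta_2$ of the determinants of two blocks.

The first block is $\sum G_{ij}(w_ip_{w_j}-w_jp_{w_i})^2$. Its $m\times m$ matrix annihilates $w$, and the adjugate matrix is $\Delta_1ww^\top$. Hence $\Delta_1$ is a homogeneous polynomial of degree $2(m-2)$, even in each $w_i$. The second block is a quadratic form in $p_0,p_{\varphi_1},\dots,p_{\varphi_k}$, and $\Delta_2$ is the determinant of its matrix multiplied by $\diag(1,y_1,\dots,y_k)$. Since $\sum y_i=1$, the entries of this product can be written as quadratic forms in $w$. So $\Delta_2$ is a homogeneous polynomial of degree $2(k+1)$.

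Both sides of \eqref{eq:det} now have degree $2(n-1)$, so it is an identity in $\R[w]$. A positive definite quadratic form in $m\ge2$ variables is irreducible. Hence $\Delta_1=\mathrm{const}\cdot U^{m-2}$.

Suppose $m\ge3$. Then $U$ is even in each $w_i$, so $A$ acts on $E_i$ by a scalar $A_i$. On the $(w_i,w_j)$-plane,
\[
\Delta_1=G_{ij}\prod_{l\ne i,j}(G_{il}y_i+G_{jl}y_j).
\]
Each factor must be proportional to $A_iy_i+A_jy_j$, so $G_{il}/A_i=G_{jl}/A_j$. It follows that $G_{ij}=\beta A_iA_j$ for some $\beta(\sigma)>0$. If $m=2$, then $n=4$ and $k=2$, and the same conclusions are immediate. In both cases $G=\beta\Lambda_A$ modulo $S^2\fa$.

Equation \eqref{eq:bd} now reads $\beta\big(UAQ\omega-\la A\omega,Q\omega\ra A\omega\big)+A\omega-U\omega=0$. So every $\omega$ is an eigenvector of $\beta Q-A^{-1}$, that is, $(\beta A)^{-1}=\lambda+Q$ for some function $\lambda(\sigma)$. Replace $A$ and $U$ by $\beta A$ and $\beta U$.

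It remains to check that $\lambda$ is a coordinate. Fix $\omega$ with $dy_1\ne0$. The function $H(dy_1,dy_1)$ is the squared norm of $dy_1$ in the metric $\la(\lambda+Q)d\omega,d\omega\ra$, and so depends on $\sigma$ only through $\lambda$. It also equals $r^{-2}|dy_1|^2_{S^{n-1}}+O(r^{-4})$. Hence $\lambda/r^2\to1$, and $d\lambda/d\sigma\neq0$ for large $\sigma$.
\end{proof}

\section{Uniqueness of the Myers--Perry metric}\label{sec:main}

For $n=2l+2$, write the round metric of $S^{n-1}$ as $g_{FS}+\eta^2$, where $g_{FS}$ is the Fubini--Study metric of $\mathbb CP^l$ and $\eta$ is the connection form of the Hopf fibration. We consider the metrics
\begin{equation}\label{eq:coh}
g=-N^2dt^2+d\rho^2+b^2g_{FS}+f^2(\eta-\Omega\,dt)^2,\qquad N,\ \frac{db}{d\rho},\ \frac{df}{d\rho}\to1,\quad\Omega\to0\quad\text{as }\rho\to\infty,
\end{equation}
where $N,b,f,\Omega$ are functions of $\rho$.

\begin{theorem}\label{th:main}
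Let $g$ be an asymptotically flat vacuum metric of dimension $n+1\ge5$ and mass $\mu\ne0$. Suppose that on some open set it admits a separation of variables with ignorable time. Then near infinity either $g$ is a Myers--Perry metric \eqref{eq:MP}, or $n$ is even and $g$ has the form \eqref{eq:coh}.
\end{theorem}

\begin{proof}
We use the coordinates of Theorem~\ref{th:nf}. Let $d_i$ be the eigenvalue of $\lambda+Q$ on $E_i$, and put $P=\det(\lambda+Q)^{1/2}$. A prime denotes $\partial_\lambda$. We have
\[
g=\frac{U}{4Y}d\lambda^2+\gamma+h,\qquad\gamma=\sum d_i\,dw_i^2,
\]
where $h$ is the Gram matrix of $\partial_t,\partial_{\varphi_1},\dots,\partial_{\varphi_k}$. For the Minkowski metric with the same $Q$ this matrix is $h_0=\diag(-1,d_1y_1,\dots,d_ky_k)$. Put $\Theta=\det h/\det h_0$. Then $\sqrt{|g|}=\frac12PU\sqrt{\Theta/Y}$, so $\Theta$ depends only on $\lambda$. In Steps 1--4 we assume that $Q$ is not scalar.

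\smallskip
\emph{Step 1: the determinant condition.} Fix $\lambda$ and put $u_i=y_i/(d_iU)$. Then $\sum u_i=1$ and $\sum d_iu_i=1/U$. Put
\[
D=\diag(1,d_1,\dots,d_k),\qquad B=\diag\Big(-\sum_{i=1}^md_iu_i,\,u_1,\dots,u_k\Big),\qquad\Psi=D\psi D .
\]
Then $h_0=UDBD$ and $h^{-1}=h_0^{-1}+\psi/U$. Hence $h=UD(B-B\chi B)D$, where $\chi=(1+\Psi B)^{-1}\Psi$ is a symmetric matrix depending on $u$. Explicitly,
\begin{equation}\label{eq:h}
h_{00}=-1-\frac{\chi_{00}}U,\qquad h_{0i}=\frac{\chi_{0i}y_i}U,\qquad h_{ij}=d_iy_i\delta_{ij}-\frac{\chi_{ij}y_iy_j}U .
\end{equation}
Entries of $\chi$ with an index greater than $k$ are understood to be zero.

The polynomial $\det(1+\Psi B)=1/\Theta$ is constant on the hyperplane $\sum u_i=1$. Let $Z$ be the derivative of $B$ in any direction tangent to this hyperplane. Then $\det(1+\varepsilon\chi Z)=1$ for all $\varepsilon$, so \emph{$\chi Z$ is nilpotent}. The derivative of $\chi$ in the same direction is $-\chi Z\chi$.

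For the direction $\partial_{u_i}-\partial_{u_j}$, the matrix $Z$ has diagonal entries $d_j-d_i,\,1,\,-1$ in the places $0,i,j$, and zeros elsewhere. So $\tr\chi Z=0$ means that, for some function $\tau$,
\begin{equation}\label{eq:tau}
\chi_{ii}=d_i\chi_{00}+\tau,\qquad i=1,\dots,m.
\end{equation}

\emph{Step 2: the angular Einstein equations.} In this step differentials are taken at fixed $\lambda$. The matrix $h^{-1}dh$ is conjugate to $h_0^{-1}dh_0-dB\,\chi$, and $h_0^{-1}dh_0=d\ln U+B^{-1}dB$. Since $dB\,\chi$ is nilpotent,
\[
\tr(h^{-1}dh)^2-\tr(h_0^{-1}dh_0)^2=-2\Big(\sum_i\chi_{ii}\frac{du_i^2}{u_i}-\chi_{00}\frac{dU^2}{U^3}\Big).
\]
On the sphere $\sum w_i^2=1$ put
\[
\gamma_1=\gamma'=\sum dw_i^2,\qquad\gamma_2=\gamma_1\gamma^{-1}\gamma_1=\sum\frac{dw_i^2}{d_i}-\frac{dU^2}{4U}.
\]
From $du_i/u_i=2\,dw_i/w_i-dU/U$ we get $\sum du_i^2/u_i=4\gamma_2/U$ and $\sum d_i\,du_i^2/u_i-dU^2/U^3=4\gamma_1/U$. By \eqref{eq:tau}, the difference of traces above equals $-8(\chi_{00}\gamma_1+\tau\gamma_2)/U$.

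The Gauss and Riccati equations for the hypersurfaces $\lambda=\mathrm{const}$ show that the restriction of $\Ric$ to the $w$-directions is
\[
\Ric^{\gamma+h}-\frac{\nabla^2\sqrt U}{\sqrt U}-\frac2{PU}\sqrt{\frac Y\Theta}\;\gamma\,\big(P\sqrt{\Theta Y}\,\gamma^{-1}\gamma_1\big)'.
\]
We compute the first term by \eqref{eq:ric}, and subtract the same expression for the Minkowski metric, which is zero. The vacuum equation becomes
\begin{equation}\label{eq:ang}
(\chi_{00}-\alpha)\gamma_1+(\tau+Y-1)\gamma_2=0,\qquad\text{where}\quad\alpha(\lambda)=\frac1P\Big(\sqrt{Y/\Theta}\,\big(P\sqrt{\Theta Y}\big)'-P'\Big).
\end{equation}
We claim that, for large $\lambda$,
\begin{equation}\label{eq:two}
\chi_{00}=\alpha(\lambda),\qquad\tau=1-Y(\lambda).
\end{equation}
The forms $\gamma_1$ and $\gamma_2$ are proportional at $w$ only if $\sum d_i\,dw_i^2$ is scalar on $w^\perp$. If $m\ge3$, this fails for generic $w$, and \eqref{eq:two} follows.

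Let $m=2$, so that $n=4$ and $k=2$. Then $\gamma_1=d_1d_2U\gamma_2$, and \eqref{eq:ang} reads
\[
d_1d_2(\chi_{00}-\alpha)+(\tau+Y-1)/U=0.
\]
The matrix $Z=\diag(d_2-d_1,1,-1)$ is invertible, so $\chi Z\chi Z\chi=0$. Thus $\chi$ is an affine function of $1/U$. It follows that $\tau$ is independent of $u$, and that \eqref{eq:two} holds if $\chi_{00}$ is also independent of $u$.

Suppose that it is not. Then $\chi Z$ is a nilpotent matrix of rank two, and $\chi Z\chi$ is a nonzero multiple of $zz^\top$ for some $z=(1,z_1,z_2)$. Differentiating \eqref{eq:tau}, we get $z_i^2=d_i$. The identity $\chi Z\chi Z\chi=0$ shows that the image of $Z\chi$ is the plane $z^\perp$, and that the bilinear form $\chi$ vanishes on this plane. Hence
\[
z_1z_2\chi_{00}=z_1\chi_{02}+z_2\chi_{01}-\chi_{12}.
\]
By \eqref{eq:af} and $V_B=L_B+O(r^{-2})$, we have $h_{00}+1\sim\mu r^{-2}$, $h_{0i}=O(r^{-2})$ and $h_{12}=O(r^{-1})$. Divide the last identity by $U$, and use \eqref{eq:h} at a fixed $\omega$ with $y_1y_2\ne0$. For large $\lambda$, the left-hand side is close to $\pm\mu$ and the right-hand side is close to zero. This contradiction proves \eqref{eq:two}.

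\smallskip
\emph{Step 3: $\chi$ has rank one.} As $\mu\ne0$, we have $\chi_{00}\ne0$ for large $\lambda$. Put
\[
\nu=-\chi_{00},\qquad s=\tau/\nu,\qquad c_i=d_i-s,\qquad X=\chi/\chi_{00},\qquad a_i=-X_{0i}.
\]
By \eqref{eq:tau} and \eqref{eq:two}, $X_{ii}=c_i$, and the diagonal of $X$ is independent of $u$. Hence $XZX$ and $XZXZX$ have zero diagonals.

For $XZX$ this says that, for each $\beta=0,\dots,m$, the number $X_{\beta j}^2-c_jX_{\beta0}^2$ is independent of $j\in\{1,\dots,m\}$. Taking $\beta=0$, we get $a_j^2=c_j-\delta$ for some $\delta$. Taking $\beta=i$ and comparing with $j=i$, we get $X_{ij}^2=c_ic_j+\delta(c_i-c_j)$. The left-hand side is symmetric and the $c_i$ are not all equal, so $\delta=0$. Thus $a_i^2=d_i-s$ and $X_{ij}^2=a_i^2a_j^2$.

For the direction $\partial_{u_i}-\partial_{u_j}$, the equation $(XZXZX)_{00}=0$ now reads $a_ia_j(X_{ij}-a_ia_j)=0$. So $X_{ij}=a_ia_j$ in all cases. By \eqref{eq:h},
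\begin{equation}\label{eq:rank1}
h=h_0+\frac\nu U\,\ell\ell^\top,\qquad\ell=(1,a_1y_1,\dots,a_ky_k),\qquad a_i^2=d_i-s\quad(i=1,\dots,m),
\end{equation}
where $\nu,s,a_i$ are smooth functions of $\lambda$, and $a_i=0$ for $i>k$.

\smallskip
\emph{Step 4: the radial equations.} Put $v=h_0^{-1}\ell=(-1,a_1/d_1,\dots,a_k/d_k)$. Then $v^\top\ell=-sU$. Hence $\Theta=1-\nu s$, which equals $Y$ by \eqref{eq:two}. Write $\nu=M/P$ and $s=\lambda+e$. The first equation of \eqref{eq:two} becomes $M=(Ms)'$, that is,
\begin{equation}\label{eq:r1}
sM'+Me'=0 .
\end{equation}

By \eqref{eq:ric}, the $1$-form $j=(h^{-1}dh)_{00}$ is divergence free. Put $\Phi=1/(PU)$. Using $h^{-1}=h_0^{-1}-\nu vv^\top/(U\Theta)$ and $2a_ia_i'=-e'$, we find that the radial and angular parts of $j$ are
\[
j(\partial_\lambda)=-\frac1\Theta\Big(\big(\nu/U\big)'+\frac{\nu^2e'}{2U}\Big),\qquad j|_{TS^{n-1}}=-M\,d\Phi .
\]
Since $\sqrt{|g|}=PU/2$ and $Y=\Theta$, the equation $\Div j=0$ is
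\[
4\big(MP\Phi'+\zeta/U\big)'+MP\Div_{S^{n-1}}(\Lambda_A\,d\Phi)=0,\qquad\zeta=M'+\tfrac12M\nu e'.
\]
If $M$ and $e$ are frozen at their values at one point, we get a Myers--Perry metric, which is Ricci-flat. So $4(P\Phi')'+P\Div_{S^{n-1}}(\Lambda_A\,d\Phi)=0$. Subtracting $M$ times this identity, we obtain $M'P\Phi'+(\zeta/U)'=0$, or
\[
(M'+\zeta)\,U'/U=\zeta'-M'P'/P .
\]
As $Q$ is not scalar, $U'/U$ depends on $\omega$. Hence $M'+\zeta=0$, that is, $4M'+M\nu e'=0$. With \eqref{eq:r1} this gives $(4-\nu s)M'=0$, and $4-\nu s=3+Y>0$. So $M$, $e$ and the $a_i$ are constant.

Take $s$ as the new coordinate $\lambda$, and let $a\in\so(n)$ rotate $E_i$ with speed $a_i$. Then $Q=-a^2$, and $M=\mu$ by \eqref{eq:af}. By \eqref{eq:rank1}, the metric is \eqref{eq:MP}.

\smallskip
\emph{Step 5: scalar $Q$.} Now $U$ depends only on $\lambda$. Let $\rho$ be the radial arc length. Completing the square in \eqref{eq:nf}, we get
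\[
H=p_\rho^2-N^{-2}\Big(p_0+\sum\Omega_ip_{\varphi_i}\Big)^2+b^{-2}\Big(\Lambda_{\mathrm{Id}}+\sum\pi_{ij}p_{\varphi_i}p_{\varphi_j}\Big).
\]
The functions $N,b,\Omega_i,\pi_{ij}$ of $\rho$ are analytic, and $\Omega_i\to0$. We set $\Omega_i=\pi_{ij}=0$ if an index exceeds $k$.

Since $\Theta$ depends only on $\rho$, the polynomial $\det(1+\pi\diag(y))$ is constant on the simplex $\sum y_i=1$. Restricting it to the vertices, we see that all $\pi_{ii}$ are equal to some $c(\rho)$. Restricting it to faces of increasing dimension, we see that all principal minors of $\pi$ of order at least two vanish. Hence $\pi_{ij}=c\,\varepsilon_i\varepsilon_j$ with $\varepsilon_i=\pm1$. The signs may be taken constant by analyticity, and $c=0$ if $k<m$.

Thus the spheres $t,\rho=\mathrm{const}$ are round if $k<m$, and are Berger spheres for a fixed Hopf fibration if $k=m$. In either case the scalar curvature of the slices $t=\mathrm{const}$ depends only on $\rho$. Put $f^2=b^2/(1+c)$. The second fundamental form of these slices is trace free, and its squared norm is
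\[
\frac1{2N^2}\Big|\sum\frac{d\Omega_i}{d\rho}\partial_{\varphi_i}\Big|^2=\frac1{2N^2}\bigg(b^2\sum\Big(\frac{d\Omega_i}{d\rho}\Big)^2y_i+(f^2-b^2)\Big(\sum\varepsilon_i\frac{d\Omega_i}{d\rho}y_i\Big)^2\bigg).
\]
By the Gauss equation this equals the scalar curvature, so it is independent of $y$. The values at the vertices show that all $(d\Omega_i/d\rho)^2$ are equal.

If $k<m$, then all $\Omega_i$ vanish. The metric is spherically symmetric, and by Birkhoff's theorem it is \eqref{eq:MP} with $a=0$. If $k=m$, then $n$ is even and the $\Omega_i$ agree up to constant signs. If moreover $f\not\equiv b$, the term quadratic in $y$ shows that all $\varepsilon_i\Omega_i$ are equal. After reorienting some of the planes $E_i$, we obtain \eqref{eq:coh}. The limits in \eqref{eq:coh} follow from \eqref{eq:af}.
\end{proof}

\section{The case of cohomogeneity one}\label{sec:coh}

We say that a vacuum metric \eqref{eq:coh} has a \emph{regular horizon} if it extends, as a vacuum metric of the same form with $N,b,f>0$, to an interval $(\rho_0,\infty)$ with the following property. As $\rho\to\rho_0$, the function $N$ tends to zero, $b$ and $f$ have positive finite limits, and the first derivatives of $N,b,f$ stay bounded. We allow $\rho_0=-\infty$, so degenerate horizons are included.

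\begin{theorem}\label{th:coh}
A vacuum metric \eqref{eq:coh} with a regular horizon is a Myers--Perry metric \eqref{eq:MP} in which $a^2$ is scalar.
\end{theorem}

\begin{proof}
Put $W=Nfb^{2l}$, and let a dot denote $W\,d/d\rho$. Put
\[
\beta=\frac{\dot b}b,\qquad\phi=\frac{\dot f}f,\qquad\kappa=\frac{\dot N}N,\qquad\delta=\phi+\kappa,\qquad E=\frac{W^2}{b^2},\qquad F=\frac{W^2f^2}{b^4}.
\]
The Ricci eigenvalues of $b^2g_{FS}+f^2\eta^2$ are $2(l+1)/b^2-2f^2/b^4$ on the base and $2lf^2/b^4$ on the fibre. So the vacuum equations give
\begin{gather}
\dot\beta=2(l+1)E-2F,\qquad\dot\delta=2lF,\qquad\dot\kappa=\frac{f^2\dot\Omega^2}{2N^2},\label{eq:ode}\\
2\phi\kappa+4l\beta\delta+2l(2l-1)\beta^2+\dot\kappa=4l(l+1)E-2lF.\label{eq:con}
\end{gather}
By definition, we also have
\[
\dot E=(2\delta+(4l-2)\beta)E,\qquad\dot F=(2\delta+2\phi+(4l-4)\beta)F.
\]
Consider the function
\[
\mathcal Z=\beta\delta+(l-1)\beta^2-(l+1)E+F .
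\]
From \eqref{eq:ode} and \eqref{eq:con} we obtain
\begin{equation}\label{eq:Z}
\dot{\mathcal Z}=2(\phi+l\beta)F-2(l+1)\beta E,\qquad
\dot\beta=2\beta\delta+2(l-1)\beta^2-2\mathcal Z,\qquad
\dot\phi=2\phi\kappa+2l\beta^2+4l\mathcal Z .
\end{equation}
Differentiating the first of these and substituting the other two, we get the linear equation
\[
\ddot{\mathcal Z}=(4\delta+(6l-4)\beta)\dot{\mathcal Z}+4\big((l+1)E+lF\big)\mathcal Z.
\]
With $\varpi=(Nf)^4b^{6l-4}$, it reads
\[
\big(\dot{\mathcal Z}/\varpi\big)^{\textstyle\cdot}=4\big((l+1)E+lF\big)\,\mathcal Z/\varpi .
\]
At the horizon, $\beta,E,F\to0$ and $\delta$ is bounded, so $\mathcal Z\to0$. At infinity, each of $\phi F/\varpi$, $\beta F/\varpi$ and $\beta E/\varpi$ tends to $1$, so $\dot{\mathcal Z}/\varpi\to0$.

If $\mathcal Z\not\equiv0$, then $\mathcal Z\dot{\mathcal Z}>0$ at some point. Beyond this point $\mathcal Z$ and $\dot{\mathcal Z}$ keep their sign, and $|\dot{\mathcal Z}|/\varpi$ increases. This is a contradiction, so $\mathcal Z\equiv0$.

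The second equation of \eqref{eq:Z} now integrates to $\beta=N^2f^2b^{2l-2}$, the constant being fixed at infinity. This means that $b\,db/d\rho=Nf$, so $b$ is a coordinate. The first equation of \eqref{eq:Z} gives $f^2b^{2l}=S$, where $S=b^{2l+2}+c$ for a constant $c$. The first equation of \eqref{eq:ode} becomes $d\beta/db=2lb^{2l-1}-2c/b^3$, so $\beta=b^{2l}-\mu+c/b^2$ for a constant $\mu$. Hence
\[
\Big(\frac{db}{d\rho}\Big)^2=1-\frac\mu{b^{2l}}+\frac c{b^{2l+2}},\qquad N^2=1-\frac{\mu b^2}S,\qquad\kappa=\mu\Big(l-\frac{(l+1)c}S\Big).
\]
As $N\to0$ at the horizon, $\mu>0$. The last equation of \eqref{eq:ode} gives $(d\Omega/db)^2=\mu c\,\big(d(1/S)/db\big)^2$. So $c=\mu a_0^2$ and $\Omega=-\mu a_0/S$ for some $a_0\in\R$. This is \eqref{eq:MP} with $\la a\omega,d\omega\ra=a_0\eta$ and $\lambda=b^2-a_0^2$.
\end{proof}

\section{Conclusion}

In every dimension $n+1\ge5$, separation of variables with ignorable time singles out the Myers--Perry metrics among stationary, asymptotically flat vacuum black holes. In particular, the $\lfloor n/2\rfloor$ commuting rotations and the Killing--Yano tensors of these metrics are consequences of separability. Outside the $\mathrm U(n/2)$-invariant class, the conclusion does not depend on what the spacetime contains in its interior.

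We have not classified the separable Einstein metrics locally. Asymptotic flatness enters our proof in an essential way, since it determines all separated equations but one.

The proof of Theorem~\ref{th:nf} uses the vacuum equations only through the Robertson condition \eqref{eq:rob}. So the normal form \eqref{eq:nf} is also available in the presence of matter, whenever that condition holds. This gives a way to decide whether the charged rotating black holes of higher-dimensional Einstein--Maxwell theory can have a separable Klein--Gordon equation.

Two further cases seem accessible by similar methods. The first is zero mass, which includes the products of a line with Ricci-flat asymptotically locally Euclidean manifolds; there Lemma~\ref{l:kill}(b,c) needs a substitute. The second is that of Einstein metrics asymptotic to anti-de~Sitter space or to a noncompact symmetric space of rank~1. For the latter, the results of \cite{BDMN} restrict the separations that can occur at infinity.

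\end{document}
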